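\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\begin{document}

\title{Variation of the root number in families of abelian varieties over a global function field}
\author{Claude}
\date{Autonomous unpublished manuscript}
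\maketitle

\begin{abstract}
Section 2 proves that the root number takes both signs in every one-parameter family $\cA$ of abelian varieties over a global function field $K$ of odd characteristic, provided that some separable point has a semi-stable fibre of odd toric rank. More precisely, for $\sigma=\pm1$,
\[
\#\{x\in\PP^1(K):\ H(x)\le B,\ W(\cA_x)=\sigma\}=B^{2-o(1)},
\]
and this remains true under finitely many local conditions on $x$. The constant field may be as small as $\mathbb{F}_3$, and the other bad fibres may be wildly ramified. No local root number is computed. The analytic input is a sign change theorem for products of Legendre symbols in intervals far shorter than the Burgess range. We deduce results on Selmer ranks and on rational points of elliptic surfaces.
\end{abstract}

\section{The parity conjecture and the variation of root numbers}

Throughout, $k=\mathbb{F}_q$ has odd characteristic $p$, and $K$ is the function field of a smooth projective geometrically connected curve $C/k$. We begin with some definitions.

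\begin{definition}\label{defW}
(Root number):\newline
Let $A/K$ be an abelian variety and $\ell\ne p$ a prime. View $H^1(A_{\overline K},\Ql)$ as a lisse sheaf $\cF_A$ on a dense open subset of $C$, with inclusion $j$. A polarisation and Poincar\'e duality make $H^1(C_{\bar k},j_*\cF_A)(1)$ an orthogonal space. Put
\[
W(A)=\det\big(-\mathrm{Frob}\mid H^1(C_{\bar k},j_*\cF_A)(1)\big)\in\{\pm1\}.
\]
\end{definition}

This is the sign in the functional equation of $L(A,s)$, and it is the product of the local root numbers (see \cite{Lau2}). It governs the parity of $\mathrm{rk}_\ell(A)$, the corank of the $\ell^\infty$-Selmer group:

\begin{theorem}\label{TY}
($\ell$-parity, Trihan and Yasuda \cite{TY}):\newline
For every prime $\ell$, including $\ell=p$, we have $(-1)^{\mathrm{rk}_\ell(A)}=W(A)$.
\end{theorem}

\begin{definition}
(Families, odd points, height):\newline
A family is an abelian variety $\cA/K(T)$. Its fibre $\cA_x$ is an abelian variety over $K$ for all but finitely many $x\in\PP^1(K)$, and we discard the other $x$.\newline
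An odd point of $\cA$ is a closed point of $\PP^1_K$, with residue field separable over $K$, at which $\cA$ has semi-stable reduction of odd toric rank.\newline
The height of $x$ is $H(x)=q^{\deg x}$, where $\deg x$ is the degree of $x:C\to\PP^1$.
\end{definition}

For a family of elliptic curves, an odd point is a separable point of multiplicative reduction. The number of $x$ with $H(x)\le B$ has order of magnitude $B^2$.

For elliptic curves over $\mathbb{Q}$, the analogues of the next two statements are well-known conjectures (see \cite{Hel} and \cite{CCH}, Appendix A). We state their natural extensions to our setting.

\begin{conjecture}\label{equi}
(Equidistribution):\newline
If $\cA$ has an odd point, the mean of $W(\cA_x)$ over $H(x)\le B$ tends to $0$.
\end{conjecture}

In particular one expects:

\begin{conjecture}\label{vari}
(Variation of the root number):\newline
If $\cA$ has an odd point, then $W(\cA_x)$ takes each of the values $\pm1$ infinitely often.
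\end{conjecture}

Earlier work concerns elliptic curves. There the main factor of $W(\cA_x)$ is the M\"obius function, evaluated at the polynomial which defines the multiplicative fibres.

\begin{itemize}
\item Over $\mathbb{Q}$, the question was studied by Rohrlich \cite{Roh}, Manduchi \cite{Man}, Helfgott \cite{Hel} and Desjardins \cite{Des}. Their unconditional results restrict the degrees of the bad points. For general families, Helfgott and Desjardins assume Chowla's conjecture and the squarefree conjecture.

\item Over $\mathbb{F}_q(t)$, Sawin and Shusterman proved Chowla's conjecture for a separable polynomial of degree $d$ when $q>4e^2d^2p^2$ (\cite{SS2}, Th.1.3). This bound depends on the family, and it excludes all prime fields.

\item Separability cannot be dropped. Conrad, Conrad and Helfgott (\cite{CCH}, Th.1.1) found a non-isotrivial family over $\mathbb{F}_q(t)$ with $W(\cA_x)=1$ for all $x$. It has points of multiplicative reduction, all of them inseparable.
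\end{itemize}

We prove Conjecture \ref{vari} for every $K$ and in every dimension. The count we obtain has the exponent predicted by Conjecture \ref{equi}. We do not prove Conjecture \ref{equi}, nor that each sign has positive density.

\section{Variation of the root number in a one-parameter family}

\subsection{Statement of the main theorem and applications to ranks}

\begin{theorem}\label{main}
Let $\cA/K(T)$ be an abelian variety with an odd point. Let $\cO$ be a non-empty open subset of $\prod_v\PP^1(K_v)$, and let $\sigma\in\{\pm1\}$. Then, as $B\to\infty$,
\[
\#\{x\in\PP^1(K)\cap\cO:\ H(x)\le B,\ W(\cA_x)=\sigma\}=B^{2-o(1)}.
\]
In particular Conjecture \ref{vari} holds, and the parameters of each sign are dense in $\prod_v\PP^1(K_v)$.
\end{theorem}

\begin{remark}
We move $x$ along sets $\{u+h^p\}$, on which the derivative is constant. This idea comes from work on the M\"obius function by Conrad, Conrad and Gross \cite{CCG} and by Sawin and Shusterman \cite{SS1,SS2}. Two further steps are needed here.\newline
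$\bullet$ Local root numbers at wild fibres are not given by a simple formula. We study instead the determinant of cohomology as a character of the parameter space, as Katz does for twists in \cite{Ka}. This character has order at most $2$, which is prime to $p$, so it is tame however wild $\cA$ is.\newline
$\bullet$ A single coset $u+K^p$ has only $O(B^{2/p})$ points of height at most $B$. To reach the exponent $2$ we must let $u$ be much larger than $h^p$. This leads to characters on very short intervals, which \cite{SS1,SS2} treat only for large $q$.
\end{remark}

Theorems \ref{main} and \ref{TY} together give:

\begin{corollary}
If $\cA$ has an odd point and $\ell$ is any prime, then $\mathrm{rk}_\ell(\cA_x)$ is odd for $B^{2-o(1)}$ parameters of height at most $B$, and even for $B^{2-o(1)}$ of them.
\end{corollary}

If $\mathrm{rk}_\ell(A)$ is odd and the $\ell$-primary part of the Tate--Shafarevich group is finite, then $A(K)$ is infinite. Hence:

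\begin{corollary}
Let $\mathcal{E}\to\PP^1_K$ be an elliptic surface with a section, having a multiplicative fibre at a separable point. Assume that, for some $\ell$, the Tate--Shafarevich groups of its smooth fibres over $\PP^1(K)$ have finite $\ell$-primary part. Then $\mathcal{E}(K)$ is Zariski dense in $\mathcal{E}$.
\end{corollary}

\begin{corollary}
Theorem \ref{main} applies to the Jacobians of any Lefschetz pencil on a smooth projective surface over $K$ which has a geometrically irreducible singular member.
\end{corollary}

Indeed the critical scheme of the pencil is \'etale over $K$ because $p\ne2$, and an irreducible curve with one node has toric rank $1$.

\subsection{Reduction to a statement on Kummer functions}

A \emph{prime} is a monic irreducible $P\in k[t]$. We write $k_P=k[t]/(P)$, $|P|=q^{\deg P}$ and $V_L=\{h\in k[t]:\deg h<L\}$. Let $\chi_P$ be the quadratic character of $k_P$, with $\chi_P(0)=0$.

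\begin{definition}
Let $M\in k[t]$ be monic and squarefree. A Kummer function modulo $M$ with at most $D$ roots is a function on $k[t]$ of the form
\[
\varphi=\prod_{P\mid M}\varphi_P,\qquad \varphi_P(h)=\chi_P(R_P(h)),
\]
where each $R_P\in k_P[Y]$ is monic with at most $D$ distinct roots in $\bar k_P$. We call $P$ active if $R_P$ is not a square.
\end{definition}

For $P$ active and any additive character $\psi$ of $k_P$, Weil's bound (see \cite{Sch}, Ch.II) reads
\begin{equation}\label{weil}
\Big|\sum_{x\in k_P}\varphi_P(x)\psi(x)\Big|\le D|P|^{1/2}.
\end{equation}

\begin{theorem}\label{kum}
Let $\varepsilon>0$ and $D\ge1$, and let $n$ be large in terms of $q,\varepsilon,D$. Let $\varphi$ be a Kummer function with at most $D$ roots, whose modulus has degree at most $n$. If $\varphi$ takes both values $\pm1$ on $k[t]$, then it takes both on $V_L$ for every $L\ge\varepsilon n$.
\end{theorem}

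\begin{proposition}\label{red}
Theorem \ref{kum} implies Theorem \ref{main}.
\end{proposition}

We prove this in three steps. Implied constants may depend on $K$, $\cA$ and $\cO$.

\subsubsection{Choice of the parameters}

By weak approximation, $\cO$ contains a $K$-point at which $\cA$ has good reduction. We move this point to $T=\infty$, which changes $\deg x$ by $O(1)$. Let $F\in K[T]$ be the product of the monic minimal polynomials of the bad points. Fix a separating element $t\in K$, write $u'=du/dt$, and put $D=\deg t\cdot\deg_TF$.

Choose a finite set $S$ of places so large that, with $C^\circ=C\setminus S$:\newline
$\bullet$ $t:C^\circ\to\mathbb{A}^1$ is \'etale, and the coefficients of $F$ are regular on $C^\circ$. Let $\Sigma\subset C^\circ\times\mathbb{A}^1$ be the reduced curve $F=0$.\newline
$\bullet$ $\cA$ extends to a polarised abelian scheme over $\Omega=(C^\circ\times\PP^1)\setminus\Sigma$.\newline
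$\bullet$ $\cO$ contains every $x\in K$ with poles of sufficiently high order at all $v\in S$.\newline
$\bullet$ $S$ contains all places above the primes $P$ with $|P|\le D$.

Fix $\ell\ne p$ not dividing the degree of the polarisation. Let $\cF$ be the lisse $\mathbb{Z}_\ell$-sheaf on $\Omega$ given by the $H^1$ of the fibres. Then $\cF^\vee\simeq\cF(1)$.

The odd point defines a component $\Sigma_0$ of $\Sigma$ which is separable over the $t$-line. By Chebotarev's theorem we can find $z_0=(c_0,x_0)\in\Sigma_0(\bar k)$ at which $\Sigma\to C^\circ$ is \'etale, and such that $k(z_0)=k(a_0)$, where $a_0=t(c_0)$. We can also require that the minimal polynomial $P_0$ of $a_0$ lies below no place of $S$ and that $|P_0|>(D+1)^2$. Put $w=t-a_0$. Near $z_0$ the curve $\Sigma$ is a graph $T=\beta(w)$, with $\beta\in k(a_0)[[w]]$.

Now let $\varepsilon>0$ be small and $n$ large. Put $L=\lfloor\varepsilon n\rfloor$ and $\nu=pL\deg t+1$. Call $u\in K$ \emph{admissible} if $\deg u=n$ and:
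\begin{enumerate}
\item $v(u)=-\nu$ for all $v\in S$;
\item $u$ has a simple pole at each place above $P_0$ other than that of $c_0$;
\item $u\equiv\beta+w^2\pmod{w^3}$ at $c_0$.
\end{enumerate}

There are at least $q^{2n-O(\varepsilon n)}$ admissible functions. To see this, let $\mathfrak d$ be the divisor of poles prescribed in 1 and 2. Its degree is $O(\varepsilon n)$, which we may assume is less than $n/3$. There are $\gg q^{n-\deg\mathfrak d}/n$ places $\mathfrak p$ of degree $n-\deg\mathfrak d$. On the Riemann--Roch space of $\mathfrak d+\mathfrak p$, conditions 1--3 involve only $O(1)$ coefficients, and these can be prescribed freely. So $\gg q^n$ of its elements satisfy them. All but at most $q^{\deg\mathfrak d+1}$ of these have polar divisor exactly $\mathfrak d+\mathfrak p$.

If $u$ is admissible and $h\in V_L$, then $x_h=u+h(t)^p$ has the same polar divisor as $u$. Thus $\deg x_h=n$ and $x_h\in\cO$.

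\subsubsection{The root number along $u+h^p$}

We use three facts on universal local acyclicity (ULA). In them $X\to Y$ is a smooth relative curve over a smooth $k$-variety.\smallskip\newline
(a) (Deligne; \cite{Lau1}, Th.2.1.1.) Let $\Delta\subset X$ be finite \'etale over $Y$, and consider a lisse $\mathbb{F}_\ell$-sheaf on $X\setminus\Delta$. If the sum of its Swan conductors along $\Delta$ is the same in all fibres, then its extension by zero is ULA over $Y$.\smallskip\newline
(b) (Beilinson \cite{Bei}.) A constructible $\mathbb{F}_\ell$-sheaf on a smooth surface has a singular support $SS$. This is a closed conical subset of the cotangent bundle, of dimension at most $2$, contained in the zero section where the sheaf is lisse. Let $\gamma$ map $X$ to the surface. If no non-zero covector in $SS$ pulls back to zero on a fibre of $X\to Y$, then the pull-back of the sheaf is ULA over $Y$.\smallskip\newline
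(c) (\cite{LZ}, \S2.) The relative Verdier dual of a ULA complex is ULA, and its formation commutes with base change.

\begin{proposition}\label{formula}
Let $u$ be admissible. There is a Kummer function $\varphi$ with at most $D$ roots and with modulus of degree $O(n)$, and there is a sign $\sigma_u$, such that
\[
W(\cA_{x_h})=\sigma_u\,\varphi(h)\qquad\text{for all }h\in V_L\text{ with }\varphi(h)\ne0.
\]
Moreover $\varphi$ takes both values $\pm1$ on $k[t]$.
\end{proposition}

\begin{proof}
Let $\bV\simeq\mathbb{A}^L_k$ be the space of polynomials $h$ of degree less than $L$, and let $\gamma(c,h)=(c,x_h(c))$.\smallskip

\noindent\textbf{Step 1: The exceptional points.} Let $SS$ be the singular support of the extension by zero of $\cF/\ell$ to $C^\circ\times\PP^1$. Let $\Theta\subset\Sigma\times\mathbb{A}^1$ be the set of $(z,\lambda)$ such that $dT-\lambda\,dt\in SS_z$, or such that $\partial_t+\lambda\partial_T$ lies in the Zariski tangent space of $\Sigma$ at $z$. Then $\dim\Theta\le1$. So some non-zero polynomial $\Phi(\lambda)$, with coefficients regular on $C^\circ$ and independent of $u$, vanishes on $\Theta$. Put
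\[
Z=\{z=(c,x)\in\Sigma(\bar k):\ u(c)\ne\infty,\ (z,u'(c))\in\Theta\}.
\]
Since $p\nmid\nu$, the function $u'$ has poles of order $\nu+O(1)$ along $S$. Hence $\Phi(u')\ne0$ for large $n$. As $\deg u'=O(n)$, we get $|Z|=O(n)$.

The graph of $x_h$ passes through $z=(c,x)\in Z$ exactly when $h$ lies on the hyperplane
\[
\Pi_z:\quad h(a)=\alpha,\qquad\text{where } a=t(c),\quad \alpha=(x-u(c))^{1/p}.
\]
Let $\bV^\circ$ be the complement of these hyperplanes. It is defined over $k$.\smallskip

\noindent\textbf{Step 2: The cohomology is lisse on $\bV^\circ$.} For $\nu$ large, $F(x_h)/x_h^{\deg_T F}$ equals $1$ along $S\times\bV$. So $\Delta=(S\times\bV)\sqcup\gamma^{-1}(\Sigma)$ is a disjoint union of closed subschemes of $C\times\bV$, finite over $\bV$. Let $j$ be the inclusion of its complement, and write $\cF$ again for $\gamma^*\cF$.

At a place of $S$, the $x_h$ with $h\in\bV(\bar k)$ are uniformly close to the good point $T=\infty$. By Krasner's lemma, for $\nu$ large, $\cA_{x_h}[\ell]$ and $\cA_\infty[\ell]$ are isomorphic as modules over the inertia group. By (a), $j_!\cF$ is ULA near $S\times\bV$.

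The graph of $x_h$ has slope $u'$, whatever $h$ is. So at a point of $\gamma^{-1}(\Sigma)$ outside $\gamma^{-1}(Z)$, the map $\Delta\to\bV$ is \'etale and (b) shows that $j_!\cF$ is ULA.

We now work on the complement of $\gamma^{-1}(Z)$. By (c) and self-duality, $Rj_*\cF$ is ULA and commutes with base change. Its restriction to $\Delta$ is then ULA, and so has lisse cohomology sheaves. It follows that $\cG=j_*\cF\otimes\Ql$ is ULA and commutes with base change. As $C$ is proper, the spaces of Definition \ref{defW} for the $\cA_{x_h}$ are the fibres of a lisse sheaf $\mathcal H$ on $\bV^\circ$.\smallskip

\noindent\textbf{Step 3: The determinant is a Kummer function.} All Frobenius elements act orthogonally on the fibres of $\mathcal H$. So $\det\mathcal H$ has order at most $2$. Since $p\ne2$ and $\mathrm{Pic}(\bV^\circ)=0$, it is given by the square root of a unit $\rho$ on $\bV^\circ$. Modulo squares, we can write
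\[
\rho(h)=\rho_0\prod_{(a,\alpha)}(h(a)-\alpha)^{e(a,\alpha)},\qquad\rho_0\in k^\times .
\]
The product runs over the distinct hyperplanes $\Pi_z$, and $e(a,\alpha)\in\{1,2\}$ is Galois invariant.

Let $M$ be the product of the distinct minimal polynomials $P$ of the $a$ which occur. For each $P$, fix a root $a$, identify $k_P$ with $k(a)$, and put $R_P=\prod_\alpha(Y-\alpha)^{e(a,\alpha)}$. This has at most $D$ roots. For $h\in V_L$ we have $\rho(h)=\rho_0\prod_PN_{k_P/k}(R_P(h))$. The corresponding function $\varphi$ is non-zero on $V_L$ exactly at the points of $\bV^\circ(k)$. The formula for $W$ follows, with $\sigma_u$ equal to $(-1)^{\mathrm{rk}\,\mathcal H}$ times the quadratic character of $\rho_0$.\smallskip

\noindent\textbf{Step 4: The prime $P_0$ is active.} By condition 3, $z_0\in Z$ and $\Pi_{z_0}$ is the hyperplane $h(a_0)=0$. By condition 2 and the equality $k(c_0)=k(a_0)$, no other point of $Z$ gives this hyperplane. Choose $\eta\in\Pi_{z_0}(\bar k)$ on no other $\Pi_z$. We restrict to the line $h=\eta+y$, where $y$ is a scalar, and form $\cG$ over this line. We must show that $\det\mathcal H$ is ramified at $y=0$.

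By Step 2, the vanishing cycles of $\cG$ at $y=0$ are supported at $c_0$. Near that point the map $(c,y)\mapsto(c,x_\eta(c)+y^p)$ is a universal homeomorphism, and $\Delta$ has equation
\begin{equation}\label{node}
w^2(1+O(w))+y^p=0.
\end{equation}

Let $g=\dim\cA$, and let $r$ be the toric rank at the odd point. Inertia along $\Sigma_0$ acts unipotently on $\cF$, with invariants of rank $2g-r$ (\cite{SGA7}, IX). By Abhyankar's lemma, on the strict henselisation $\cG$ is an iterated extension of $2g$ copies of $j_!\Ql$ and $2g-r$ copies of $\mathbb{Q}_{\ell,\Delta}$. So its class is $2g[\Ql]-r[\mathbb{Q}_{\ell,\Delta}]$.

The constant sheaf has no vanishing cycles. Since $p$ is odd, inertia at $y=0$ exchanges the two small roots of (\ref{node}). So the vanishing cycles of $\mathbb{Q}_{\ell,\Delta}$ are the ramified quadratic character. By the exact sequence of vanishing cycles (\cite{SGA7}, XIII), inertia acts on $\det R\Gamma$ of the generic fibre through the $r$-th power of this character. The determinants of $H^0$ and $H^2$ cancel by duality, and $r$ is odd. Hence $\det\mathcal H$ is ramified and $e(a_0,0)=1$.

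Finally, every $P\mid M$ has $|P|>D$, so no $\varphi_P$ vanishes identically. By (\ref{weil}) and $|P_0|>(D+1)^2$, the factor $\varphi_{P_0}$ takes both signs. By the Chinese remainder theorem, so does $\varphi$.
\end{proof}

\subsubsection{End of the reduction}

\begin{proof}[Proof of Proposition \ref{red}]
By Proposition \ref{formula} and Theorem \ref{kum}, each admissible $u$ gives some $h\in V_L$ with $W(\cA_{u+h^p})=\sigma$. A given parameter arises from at most $q^L$ functions $u$. So we obtain $q^{2n-O(\varepsilon n)}$ parameters of degree $n$ in $\cO$ with root number $\sigma$. Since $\varepsilon$ is arbitrary, the lower bound follows. The upper bound is trivial.
\end{proof}

\subsection{Sign changes of Kummer functions}

It remains to prove Theorem \ref{kum}. We may assume $\varepsilon\le1$. From now on, implied constants depend only on $q,\varepsilon,D$, and $n$ is large in terms of these. Our notation is as follows:\newline
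$\bullet$ Subspaces and dimensions are over $k$, unless stated otherwise.\newline
$\bullet$ $\omega(M)$ is the number of prime factors of $M$. It is $O(n/\log n)$ if $\deg M\le n$.\newline
$\bullet$ For $\by=(y_1,\dots,y_s)$, the subspace polynomial is
\[
e_\by(Y)=\prod_{\lambda\in k^s}(Y+\lambda\cdot\by)=Y^{q^s}+\sum_{j<s}c_j(\by)Y^{q^j}.
\]
It is $k$-linear in $Y$, and $c_j$ is a polynomial over $k$ of degree $q^s-q^j$.\medskip

Subspace polynomials were used by Ben-Sasson and Kopparty \cite{BK} to show that certain functions are non-constant on large subspaces. Here they serve to turn one subspace on which $\varphi$ is constant into very many. The proof has the following parts:\medskip

\begin{tabular}{ll}
$\bullet$ many subspaces of a small set have a small span & section \ref{s1}\\
$\bullet$ many spaces $e_\by(V_L)$ cannot have a small span & section \ref{s2}\\
$\bullet$ the case where all primes are large and active & section \ref{s3}\\
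$\bullet$ the general case & section \ref{s4}
\end{tabular}

\subsubsection{Subspaces of a small set\label{s1}}

The second half of the next proof is a form of dependent random choice (see \cite{FS}).

\begin{proposition}\label{cont}
Let $\Lambda$ be a vector space of dimension $n$, and $X_0\subset\Lambda$ a subset with $|X_0|\le q^{0.55n}$. Let $(U_i)_{i\in I}$ be a finite non-empty family of subspaces contained in $X_0$. Then some subspace of dimension at most $0.6n$ contains $U_i$ for at least $q^{-n^{3/2}}|I|$ indices $i$.
\end{proposition}

\begin{proof}
Put $Q=q^{\sqrt n}$ and start with $X=X_0$. Call $z\in\Lambda$ \emph{poor} if $|X\cap(X+z)|<|X|/Q$.

Suppose that at least half of the $U_i$ contain a poor vector. Then one poor $z$ lies in a proportion at least $1/(2q^n)$ of the $U_i$, and these $U_i$ are contained in $X\cap(X+z)$. Keep only them, and replace $X$ by $X\cap(X+z)$. As $X$ stays non-empty, this happens at most $0.55\sqrt n$ times. When it stops, keep only the $U_i$ without a poor vector.

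Fix a non-trivial additive character $\psi$ of $k$. For a linear form $\xi$ on $\Lambda$, put
\[
\mu(\xi)=\frac1{q^n|X|}\Big|\sum_{x\in X}\psi(\xi(x))\Big|^2 .
\]
This is a probability measure, $\mu(\xi)\le q^{-0.45n}$, and
\[
\sum_\xi\mu(\xi)\psi(\xi(z))=|X\cap(X+z)|/|X|.
\]
Averaging over $z\in U_i$ gives $\mu(U_i^\perp)\ge1/Q$ for each remaining $i$.

Draw $r=\lceil0.4n\rceil$ forms independently according to $\mu$. The span of fewer than $r$ forms has measure at most $q^{-0.05n}\le1/(2Q)$. So, for each $i$, the forms are linearly independent and vanish on $U_i$ with probability at least $(2Q)^{-r}$. Hence some $r$ independent forms vanish on at least this proportion of the remaining $U_i$. Their common kernel works, because
\[
\tfrac12(2q^n)^{-0.55\sqrt n}(2Q)^{-r}\ge q^{-n^{3/2}}.
\]
\end{proof}

\subsubsection{Images of subspace polynomials\label{s2}}

In this section and the next we assume:
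\begin{equation}\label{big}
\deg M=n,\qquad L\ge\varepsilon n,\qquad\deg P\ge L\ \text{ for all }P\mid M.
\end{equation}
Put $\Lambda=k[t]/(M)$. It is a product of at most $1/\varepsilon$ fields, and $V_L$ injects into each of them. Let $E=q^b$ be the least power of $q$ with $E\ge3/\varepsilon$, and put
\[
d=3E,\qquad s=\lfloor L/(4E^d)\rfloor .
\]

\begin{proposition}\label{expand}
Let $X\subset\Lambda$ be a subspace of dimension at most $2n/3$. Then at most $q^{7sL/8}$ tuples $\by\in V_L^s$ satisfy $e_\by(V_L)\subset X$.
\end{proposition}

\begin{proof}
Let $I$ be the set of these tuples, which we may assume non-empty. Let $\Lambda\{\tau\}$ be the ring of $k$-linear polynomials under composition, where $\tau=Y^q$ and $\tau a=a^q\tau$. Since $a\mapsto a^q$ is an automorphism of $\Lambda$, the $\tau^j$ form a basis of $\Lambda\{\tau\}$ as a right $\Lambda$-module. Put $N=\sum_{\by\in I}e_\by\Lambda$. This module is generated by at most $(s+1)/\varepsilon$ of the $e_\by$, which we call $G_l$.\smallskip

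\noindent\textbf{Step 1: The module $N$ is small.} Let $\theta_i\in\Lambda$ be the $E^i$-th root of $t$, so that $\theta_i^E=\theta_{i-1}$. Let $V_m(\theta_i)$ be the span of $1,\theta_i,\dots,\theta_i^{m-1}$. It equals $\Lambda$ when $m\ge n$. With $L_1=\lfloor L/2\rfloor$, put for $0\le i\le d$
\[
\cZ_i=\sum_lG_lV_{L_1}\tau^{bi}=\sum_lG_l\tau^{bi}V_{L_1}(\theta_i),\qquad\cY_i=\cZ_i+\dots+\cZ_d .
\]

Let $1\le i\le d$. Since $EL_1\ge n$,
\[
\sum_{0\le e<E}\cZ_{i-1}\theta_i^e=\sum_lG_l\tau^{b(i-1)}V_{EL_1}(\theta_i)=N\tau^{b(i-1)} .
\]
On the other hand, for $i\le j\le d$ and $e<E$, the element $\theta_i^e$ is a power of $\theta_j$ with exponent less than $E^d$. So
\[
\sum_{0\le e<E}\cY_i\theta_i^e\subset\sum_{j\ge i}\sum_lG_l\tau^{bj}V_{L_1+E^d}(\theta_j).
\]
The right side has dimension at most $\dim\cY_i+\kappa$, where $\kappa=dE^d(s+1)/\varepsilon=O(s)$. Writing $\cY_{i-1}$ as the sum of $\cY_i$ and a complement, we obtain
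\[
\dim N\le\dim\sum_{0\le e<E}\cY_{i-1}\theta_i^e\le\dim\cY_i+\kappa+E(\dim\cY_{i-1}-\dim\cY_i).
\]
So the numbers $\delta_i=\dim N-\kappa-\dim\cY_i$ satisfy $\delta_{i-1}\le(1-1/E)\delta_i$. As $(1-1/E)^d<1/20$, it follows that
\begin{equation}\label{low}
\dim\cY_0\ge\tfrac{19}{20}\dim N-\kappa .
\end{equation}

Put $L_2=s+bd+1\le2s$. For $a\in V_{L_1}$, $x\in V_{L_2}$ and $i\le d$ we have $ax^{E^i}\in V_L$. Hence every element of $\cY_0$ maps $V_{L_2}$ into $X$. Such an element has degree less than $q^{L_2}$ in $Y$, so it is determined, modulo each $P$, by its values on $V_{L_2}$. Thus $\dim\cY_0\le L_2\dim X$. With (\ref{low}) this gives
\[
\dim N\le\big(\tfrac{40}{57}+o(1)\big)sn\le\tfrac34(s+1)n .
\]

\noindent\textbf{Step 2: Counting.} By Step 1, there is a $P\mid M$ such that the $P$-component of $N$ has codimension $r\ge(s+1)/4$, over $k_P$, in $\bigoplus_{j\le s}\tau^jk_P$. In this basis the coordinates of $e_\by$ are $c_j(\by)^{1/q^j}$ for $j<s$, and $1$ for $j=s$. Raise them to the power $q^s$. We find that the morphism
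\[
\mathbb{A}^s\to\mathbb{A}^s,\qquad\by\mapsto\big(c_j(\by)^{q^{s-j}}\big)_{j<s},
\]
sends $I$ modulo $P$ into an affine subspace of codimension $r$.

This morphism has finite fibres, because the $y_i$ are roots of $e_\by$. So $I$ modulo $P$ lies in a variety of dimension at most $s-r$, defined by $r$ equations of degree at most $q^{2s}$. By B\'ezout's inequality, the degrees of its irreducible components have sum at most $q^{2sr}$.

An irreducible variety of dimension $f$ and degree $\delta$ has at most $\delta|V_L|^f$ points in $V_L^s$. This follows by induction on $f$, on fixing the value of a non-constant coordinate. As $2s\le L/2$, we conclude that
\[
|I|\le q^{2sr+(s-r)L}\le q^{sL-rL/2}\le q^{7sL/8}.
\]
\end{proof}

\subsubsection{The case of large active primes\label{s3}}

\begin{proposition}\label{large}
There is $\delta=\delta(q,\varepsilon)>0$ with the following property. Assume (\ref{big}), and let $\varphi$ be a Kummer function modulo $M$ with at most $D$ roots, all of whose primes are active. Then $\varphi$ is not a non-zero constant on any subspace $V'\subset V_L$ of codimension $f\le\delta n$.
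\end{proposition}

\begin{proof}
We take $\delta\le\varepsilon/15$. Suppose that $\varphi=\sigma\in\{\pm1\}$ on $V'$.\smallskip

\noindent\textbf{Step 1: Many subspaces.} Fix a subspace $\Gamma_0\subset V'$ of dimension $m=\lfloor\sqrt n\rfloor$, and a complement $V''$ of $V'$ in $V_L$. Call $\by\in V'^s$ \emph{good} if no $\lambda\cdot\by$ with $\lambda\ne0$ lies in $\Gamma_0$ or reduces, modulo some $P$, to a difference of two roots of $R_P$. The proportion of tuples which are not good is at most $q^s(q^m+D^2/\varepsilon)q^{f-L}\le1/2$.

Write $R_P=\prod_\alpha(Y-\alpha)^{m_\alpha}$, and put
\[
R_{P,\by}=\prod_\alpha(Y-e_\by(\alpha))^{m_\alpha}\in k_P[Y].
\]
The kernel of $e_\by$ on $\bar k_P$ is the span of $\by$. So for good $\by$ the $e_\by(\alpha)$ are distinct, and $R_{P,\by}$ is not a square. Let $\varphi_\by$ be the Kummer function defined by the $R_{P,\by}$. We have $R_{P,\by}(e_\by(x))=\prod_\lambda R_P(x+\lambda\cdot\by)$, and therefore
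\begin{equation}\label{norm}
\varphi_\by(e_\by(x))=\prod_{\lambda\in k^s}\varphi(x+\lambda\cdot\by)=\sigma^{q^s}=\sigma\qquad(x\in V').
\end{equation}

Since $e_\by(\alpha)\in k_P(\alpha)$, there are at most $q^{Dn}$ possibilities for $(R_{P,\by})_P$. There are at most $q^{(m+f)n}$ possibilities for the restriction of $e_\by$ to $\Gamma_0+V''$. So these data are constant on a set $I$ of good tuples with
\begin{equation}\label{sizeI}
|I|\ge\tfrac12\,q^{s(L-f)-(D+m+f)n}.
\end{equation}
For $\by\in I$, write $\tilde R_P=R_{P,\by}$, $\tilde\varphi=\varphi_\by$ and $\Gamma=e_\by(\Gamma_0)$. By (\ref{norm}), all the subspaces $e_\by(V')$ with $\by\in I$ lie in the single set
\[
X_0=\{x\in\Lambda:\ \tilde\varphi(x+a)=\sigma\text{ for all }a\in\Gamma\}.
\]

\noindent\textbf{Step 2: The set $X_0$ is small.} We use the moment argument of Davenport and Erd\H{o}s \cite{DE}. The space $\Gamma$ has $q^m$ elements and injects into each $k_P$. Choose greedily a subset $\Gamma'\subset\Gamma$ of $J=qn^2$ elements such that, for each $P$, the polynomials $\tilde R_P(Y+a)$ with $a\in\Gamma'$ are pairwise coprime.

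If some entry of $(a_1,\dots,a_{2n})\in\Gamma'^{2n}$ occurs exactly once, then $\prod_i\tilde R_P(Y+a_i)$ is a non-square for every $P$, and (\ref{weil}) applies. There are at most $J^nn^{2n}$ other tuples. Hence
\[
|X_0|J^{2n}\le\sum_{x\in\Lambda}\Big(\sum_{a\in\Gamma'}\tilde\varphi(x+a)\Big)^{2n}\le J^nn^{2n}q^n+J^{2n}(2nD)^{1/\varepsilon}q^{n/2}.
\]
So $|X_0|\le1+(2nD)^{1/\varepsilon}q^{n/2}\le q^{0.55n}$.\smallskip

\noindent\textbf{Step 3: The contradiction.} Apply Proposition \ref{cont} to the $e_\by(V')$. To the subspace it gives, add $e_\by(V'')$, which is independent of $\by\in I$. The result has dimension at most $0.6n+f\le2n/3$, and it contains $e_\by(V_L)$ for at least $q^{-n^{3/2}}|I|$ tuples. By (\ref{sizeI}) and Proposition \ref{expand},
\[
sL/8\le2fn+O(n^{3/2}).
\]
But $sL\ge\varepsilon^2n^2/(8E^d)$. This is impossible if $\delta$ is small enough.
\end{proof}

\subsubsection{The general case\label{s4}}

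Let $\varphi$ be as in Theorem \ref{kum}. We may take $L=\lceil\varepsilon n\rceil$. No $\varphi_P$ vanishes identically. For $M_1\mid M$, write $\varphi_{M_1}=\prod_{P\mid M_1}\varphi_P$. We shall use that the primes with $|P|\le y$ have total degree at most $2y$.

\begin{proposition}\label{sieve}
Let $M_1\mid M$ with $\deg M_1\le L/4$. Every class modulo $M_1$ on which $\varphi_{M_1}\ne0$ contains some $h\in V_L$ with $\varphi(h)\ne0$.
\end{proposition}

\begin{proof}
Let $M_2$ be the product of the primes $P\mid M/M_1$ with $|P|\le L/8$. Then $\deg M_1M_2\le L/2$. Choose $h_0$ in the given class with $\deg h_0<L/2$ and $\varphi_{M_2}(h_0)\ne0$. Take $h=h_0+M_1M_2x$, with $x$ random in $V_{\lfloor L/2\rfloor}$. Each remaining $\varphi_P(h)$ vanishes with probability at most $8D/L$, and $8D\omega(M)/L<1$.
\end{proof}

Let $M^*$ be the product of the active primes. The other factors $\varphi_P$ take only the values $0$ and $1$.

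\begin{enumerate}
\item \textbf{The case $\deg M^*\le L/4$.} The function $\varphi_{M^*}$ takes both signs, so Proposition \ref{sieve} with $M_1=M^*$ gives the theorem.

\item \textbf{The case $\deg M^*>L/4$.} Suppose that $\varphi$ omits a sign on $V_L$. By Proposition \ref{sieve}, after translating by an element of $V_L$, we may assume $\varphi(0)\ne0$. For each $P$ and each root $\alpha\in k_P$ of $R_P$, choose a linear form on $k_P$ which is non-zero at $\alpha$. Let $V'\subset V_L$ be the common kernel of these forms. Its codimension is $f\le D\omega(M)=o(n)$. No $\varphi_P$ vanishes on $V'$, so $\varphi_{M^*}$ is a non-zero constant there.

We remove the small primes by differencing, as in Graham and Ringrose \cite{GR}. Put $L_0=\lfloor L/8\rfloor$. If $M^*$ has prime factors of degree at least $L_0$, let $M_1$ be their product. Otherwise let $M_1$ be a divisor of $M^*$ with $L_0\le\deg M_1<2L_0$. In both cases we can write $M^*/M_1=m_1\cdots m_r$ with $\deg m_i<2L_0$ and $r=O(1)$. The space $U_i=V'\cap m_iV_{2L_0}$ has codimension at most $f$ in $m_iV_{2L_0}$.

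Choose $h_i\in U_i$ independently and uniformly, and put
\[
\tilde\varphi_P(x)=\prod_{J\subset\{1,\dots,r\}}\varphi_P\Big(x+\sum_{i\in J}h_i\Big).
\]
If $P\mid m_i$, the factors are equal in pairs, so $\tilde\varphi_P=1$ on $V'$. Hence $\tilde\varphi=\prod_{P\mid M_1}\tilde\varphi_P$ is a non-zero constant on $V'$. It is a Kummer function with at most $D'=2^rD$ roots.

If $R$ is monic and not a square, then $R(Y)R(Y+h)$ is not a square unless $h$ is a difference of two roots of $R$, possibly equal. So a prime $P\mid M_1$ fails to be active for $\tilde\varphi$ with probability at most
\begin{equation}\label{fail}
\sum_{i=1}^rD'^2/|U_i\bmod P| .
\end{equation}

\begin{enumerate}
\item \emph{The primes of $M_1$ have degree at least $L_0$.} There are $O(1)$ of them, and $|U_i\bmod P|\ge q^{L_0-f}$. By (\ref{fail}), they are all active for some choice of the $h_i$. This contradicts Proposition \ref{large}, applied to $\tilde\varphi$ and $V'\cap V_{L_0}$, with $(\deg M_1,L_0,\varepsilon/9,D')$ in place of $(n,L,\varepsilon,D)$.

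\item \emph{The primes of $M_1$ have degree less than $L_0$.} Now $\deg M_1<2L_0$, so the image of $U_i$ in $k[t]/(M_1)$ has codimension at most $f$. Hence the codimensions of its images in the $k_P$, for $P\mid M_1$, have sum at most $f$. Discard the primes with $|U_i\bmod P|<|P|^{1/2}$ for some $i$, and those with $|P|\le\sqrt n$. Their total degree is at most $2rf+2\sqrt n=o(n)$.

For the other primes, (\ref{fail}) is $O(n^{-1/4})$. So for some choice of the $h_i$, the active primes with $|P|>\sqrt n$ have total degree at least $L_0/2$. They satisfy $D'|P|^{-1/2}\le|P|^{-1/4}$. By (\ref{weil}), for every additive character $\psi$ modulo $M_1$,
\[
\Big|\sum_{x\bmod M_1}\tilde\varphi(x)\psi(x)\Big|\le q^{\deg M_1-L_0/8}.
\]
Average over the $\psi$ which are trivial on $V'$. The same bound follows for the sum of $\tilde\varphi$ over the image of $V'$. But that sum has absolute value at least $q^{\deg M_1-f}$, which is a contradiction.
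\end{enumerate}
\end{enumerate}

In every case $\varphi$ takes both signs on $V_L$. Theorem \ref{kum} is proved, and with it Theorem \ref{main}.\hfill$\blacksquare$

\begin{remark}
Identity (\ref{norm}) multiplies $q^s$ values of $\varphi$. It preserves a constant sign, but not a mere bias. This is why the method gives sign changes and stops short of Conjecture \ref{equi}.
\end{remark}

\end{document}
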